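\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Q{\mathbb{Q}}
\def\AR{A_{\mathcal R}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the uniform bounds for the Artin density]
{A short proof of the uniform bounds for the density in Artin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{primitive root, Artin's conjecture, Kummer theory}
\subjclass[2020]{11A07, 11R45}

\begin{document}

\begin{abstract}
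Let $K$ be a number field and let $G$ be a finitely generated torsion-free
subgroup of $K^\times$ of positive rank. Assuming the Generalised Riemann
Hypothesis, Perucca and Shparlinski proved that the Artin density of $G$ is
either zero or lies between two positive multiples of the corresponding Artin
constant, with factors that depend only on $K$. We give a short proof of this
theorem, with a better constant in the lower bound. The description of the
entanglements between cyclotomic-Kummer extensions is replaced by one
application of the tower law.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the density in Artin's primitive root conjecture;
for the history of the conjecture and its variants, see Moree~\cite{Moree}.
Let $K$ be a number field and let $G\subset K^\times$ be a finitely generated
torsion-free group of positive rank. We assume the Generalised Riemann
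Hypothesis (GRH) for Dedekind zeta functions. Then the primes $\mathfrak p$ of
$K$ for which $G$ reduces onto the multiplicative group of the residue field
have a density $\dens(G)$. Its heuristic value is the Artin constant
$$
\AR:=\prod_{\ell\text{ prime}}\left(1-\frac1{n_\ell}\right),
\qquad\text{where}\qquad
n_\ell:=(\ell-1)\,[G:G\cap K^{\times\ell}]\,.
$$
The two numbers may differ, because the cyclotomic-Kummer extensions
$K(\zeta_\ell,\sqrt[\ell]{G})$ can be \emph{entangled}, that is, not linearly
disjoint over $K$.

Perucca and Shparlinski~\cite{PS} showed that the effect of the entanglements is
bounded independently of $G$, as long as $\dens(G)\neq0$. For $K=\Q$ and $G$
cyclic, they deduced from Hooley's formula~\cite{Hooley} the optimal bounds
$2/3\le\dens(G)/\AR\le2$. Their main result
\cite[Theorems~5.1 and~5.2, Corollary~5.3]{PS} covers all $K$ and $G$. Let
$\Omega$ be the least even positive integer such that $\Q(\zeta_\Omega)$
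contains every subfield of $K$ that is abelian over $\Q$, and let $B$ be the
product of the primes dividing $\Omega$. They prove that, if $\dens(G)\ne0$,
then
\begin{equation}\label{eq:main}
c_B\le\frac{\dens(G)}{\AR}\le2\prod_{\ell\mid(B/2)}\frac{\ell-1}{\ell-2}\,,
\end{equation}
where $c_B>0$ depends only on $B$.

Our aim is a short proof of~\eqref{eq:main}. Let $Q$ be the product of the
primes $\ell$ with $\zeta_\ell\in K$, and let $M$ be the product of the primes
$\ell$ with $\ell\mid B$ or $\ell\le Q+1$. Theorem~\ref{thm:lower} gives the
lower bound in the form
$$
\frac{\dens(G)}{\AR}\ge\frac1{QM}\,,
$$
which suffices because $Q\mid B$. If $K$ has a real embedding, for example, the
right-hand side is at least $1/(6B)$.

The lower bound is the hard part of~\eqref{eq:main}. The proof in~\cite{PS}
first confines the entanglements to a finite set of primes depending on $G$,
using results of J\"arviniemi and Perucca~\cite{JP}. It then describes the
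intersection of the fields attached to the small and to the large primes, using
Schinzel's theorem on abelian radical extensions~\cite{Schinzel} and a
group-theoretic proposition whose proof is due to H\"ormann. Finally, it splits
this intersection into cyclic pieces and counts the automorphisms that are
compatible with the characters of the pieces.

We need none of these three steps. We adjoin the fields attached to the large
primes one at a time. A step of degree $d$ keeps a proportion at least $1-1/d$
of the automorphisms, however the fields are entangled. By the tower law, the
product of all these degrees falls short of its expected value by a factor of at
most $Q$, and this is enough to conclude. Apart from the standard expression
of $\dens(G)$ as a limit, which is also the starting point of~\cite{PS}, we use
only textbook Galois theory.

Two ideas are taken from~\cite{PS}. For the upper bound, we discard the
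conditions at the primes dividing $B$. For the lower bound, we begin by fixing a
suitable automorphism at the small primes and keeping one radical for each of
them. Moreover, the degree computation in Section~\ref{sec:degrees} is
classical, and building an automorphism prime by prime is a familiar way of
showing that a density of this kind is non-zero, a question studied by
Lenstra~\cite{Lenstra}. The new point is that the single
inequality~\eqref{eq:tower} makes this construction uniform in $G$. We do not
recover the structural results on entanglements in~\cite[Section~4]{PS}.

\section{The density over the rational numbers}

For completeness we recall the optimal bounds over $\Q$. The argument is that
of~\cite[Theorem~2.1]{PS} with its cases merged, and it is not used later.

Let $G=\langle\alpha\rangle$, where $\alpha\in\Q^\times$ is neither $-1$ nor a
square. Let $\tau$ be maximal such that $\alpha$ is a $\tau$-th power, so that
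$\tau$ is odd. Then $n_\ell=\ell-1$ if $\ell\mid\tau$ and $n_\ell=\ell(\ell-1)$
otherwise, and one writes $A(\tau)$ for $\AR$. If $\delta$ is the square-free
integer in $\alpha\Q^{\times2}$, then Hooley's formula~\cite{Hooley} states
that, under GRH,
$$
\frac{\dens(\alpha)}{A(\tau)}=
\begin{cases}
1-\prod_{\ell\mid\delta}\frac{-1}{n_\ell-1}&\text{if }\delta\equiv1\pmod4,\\
1&\text{otherwise.}
\end{cases}
$$

\begin{theorem}
Fix $\tau$, and let $u\le v$ be the two smallest terms of the sequence
$(n_\ell-1)$, indexed by the odd primes. Then
$$
1-\frac1{uv}\le\frac{\dens(\alpha)}{A(\tau)}\le1+\frac1u\,,
$$
and both bounds are attained.
\end{theorem}

\begin{proof}
We may suppose that $\delta\equiv1\pmod4$. As $\delta\ne1$, the product in
Hooley's formula is non-empty, and its factors lie in $[-1,0)$. So it is at
least $-1/u$. If it is positive, it has at least two factors and is at most
$1/(uv)$. To get equality, take $\alpha=\delta^\tau$, where $|\delta|$ is the
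prime giving $u$, or the product of the two primes giving $u$ and $v$, and the
sign is such that $\delta\equiv1\pmod 4$.
\end{proof}

\begin{example}
We always have $u\ge1$ and $v\ge3$, with equality if $15\mid\tau$, which gives
the bounds $2/3$ and $2$. For $\tau=1$ we have $(u,v)=(5,19)$, which gives
$94/95$ and $6/5$ (the former is printed as $84/85$ in~\cite{PS}).
\end{example}

\section{Setup for number fields}

\subsection{Notation}
We keep the notation $K$, $G$, $n_\ell$, $\Omega$, $B$, $Q$, $M$ of the
introduction, and $\ell$ always denotes a prime number. The roots of unity of
$K$ lie in $\Q(\zeta_\Omega)$ and $\Omega$ is even, so $Q\mid B\mid M$. As
in~\cite{PS} we write $[G:G\cap K^{\times\ell}]=\ell^{r_\ell}$, so that
$n_\ell=\ell^{r_\ell}(\ell-1)$.

Inside an algebraic closure of $K$, let $K_\ell:=K(\zeta_\ell,\sqrt[\ell]{G})$.
This is the finite Galois extension of $K$ generated by all $x$ with
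$x^\ell\in G$ (note that $\zeta_\ell$ is such an $x$). For a square-free
integer $m\ge1$, let $K_m$ be the compositum of the fields $K_\ell$ with
$\ell\mid m$, where $K_1=K$.

\subsection{Artin densities}
Let $\dens_m(G)$ be the proportion of the elements of $\Gal(K_m/K)$ that are
non-trivial on $K_\ell$ for every $\ell\mid m$. It does not increase when $m$ is
replaced by a square-free multiple. By the work of Hooley~\cite{Hooley}, Cooke
and Weinberger~\cite{CW} and Lenstra~\cite{Lenstra}, under GRH the density
$\dens(G)$ exists and
\begin{equation}\label{eq:limit}
\dens(G)=\inf_{m\text{ square-free}}\dens_m(G)\,.
\end{equation}
See also~\cite[Theorem~4.1]{JP}, applied with one group, index $1$ and no
Frobenius condition. In what follows, GRH enters only through~\eqref{eq:limit}.

\section{Cyclotomic-Kummer degrees}\label{sec:degrees}

We use two standard facts about a field $F$ of characteristic zero
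\cite[Chapter~VI, Theorems~9.1 and~8.1]{Lang}. First, $X^\ell-g$ is irreducible
over $F$ if $g\in F^\times\setminus F^{\times\ell}$. Second, by Kummer theory,
$[F(\sqrt[\ell]{G}):F]=[G:G\cap F^{\times\ell}]$ if $F$ contains $G$ and
$\zeta_\ell$.

\begin{prop}\label{prop:degree}
Let $a$ and $m$ be coprime square-free positive integers, with $a$ coprime to
$Q$ and $m$ coprime to $B$. Then
$$
[K_{am}:K_a]=\prod_{\ell\mid m}n_\ell\,.
$$
\end{prop}

\begin{proof}
Let $N$ be square-free and coprime to $Q$, put $C:=K(\zeta_N)$, and let
$\ell\mid N$. Suppose that some $g\in G\setminus K^{\times\ell}$ has an
$\ell$-th root $x\in C$. Then $X^\ell-g$ is irreducible over $K$, and $K(x)/K$
is Galois because $C/K$ is abelian, so $\zeta_\ell\in K(x)$. Hence
$[K(\zeta_\ell):K]$ divides both $\ell$ and $\ell-1$, which contradicts
$\ell\nmid Q$.

Thus $G\cap C^{\times\ell}=G\cap K^{\times\ell}$, and
$[CK_\ell:C]=\ell^{r_\ell}$. These degrees are pairwise coprime, so
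$$
[K_N:K]=[C:K]\prod_{\ell\mid N}\ell^{r_\ell}
=\frac{\prod_{\ell\mid N}n_\ell}{[K\cap\Q(\zeta_N):\Q]}\,.
$$
We apply this to $N=am$ and to $N=a$. The two denominators are equal, because
$\gcd(m,\Omega)=1$ gives
$K\cap\Q(\zeta_{am})\subseteq\Q(\zeta_\Omega)\cap\Q(\zeta_{am})
\subseteq\Q(\zeta_a)$.
\end{proof}

\section{Bounds for the density over number fields}

\begin{theorem}\label{thm:upper}
If $\dens(G)\neq0$, then $\AR>0$ and
$$
\frac{\dens(G)}{\AR}\le\prod_{\ell\mid B}\left(1-\frac1{n_\ell}\right)^{-1}
\le2\prod_{\ell\mid(B/2)}\frac{\ell-1}{\ell-2}\,.
$$
\end{theorem}

\begin{proof}
Let $m$ be square-free and coprime to $B$. By Proposition~\ref{prop:degree} with
$a=1$, the injection $\Gal(K_m/K)\to\prod_{\ell\mid m}\Gal(K_\ell/K)$ is
bijective and the factor at $\ell$ has order $n_\ell$. So
$\dens_m(G)=\prod_{\ell\mid m}(1-1/n_\ell)$, and~\eqref{eq:limit} gives
$$
0<\dens(G)\le\prod_{\ell\nmid B}\left(1-\frac1{n_\ell}\right).
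$$
It remains to note that $n_\ell\ge\ell-1$ for all $\ell$, and that $n_2\ge2$,
since otherwise $K_2=K$ and $\dens_2(G)=0$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\dens(G)\neq0$, then
$$
\frac{\dens(G)}{\AR}\ge\frac1{QM}\,.
$$
\end{theorem}

\begin{proof}
Let $m=\ell_1\cdots\ell_k$ be square-free and coprime to $M$.
By~\eqref{eq:limit}, it suffices to show that $\dens_{Mm}(G)\ge\AR/(QM)$ for
every such $m$.

Since $\dens_M(G)>0$, some $\sigma\in\Gal(K_M/K)$ is non-trivial on $K_\ell$ for
every $\ell\mid M$. For each $\ell\mid M$ we can therefore choose $x_\ell$ with
$x_\ell^\ell\in G$ and $\sigma(x_\ell)\ne x_\ell$. Put $a:=M/Q$ and define
$$
F_0:=K_a(x_\ell:\ell\mid Q),\qquad F_i:=F_{i-1}K_{\ell_i},\qquad
d_i:=[F_i:F_{i-1}]\qquad(1\le i\le k)\,.
$$
These are subfields of $K_{Mm}$ that contain $x_\ell$ for all $\ell\mid M$. They
are Galois over $K$, because $\zeta_\ell\in K$ for $\ell\mid Q$.

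We have $[F_0:K_a]\le Q$ and $F_k\supseteq K_{am}$. So the tower law and
Proposition~\ref{prop:degree} give
\begin{equation}\label{eq:tower}
Q\,d_1\cdots d_k\ge[F_k:K_a]\ge[K_{am}:K_a]=n_{\ell_1}\cdots n_{\ell_k}\,.
\end{equation}
On the other hand, $d_i\le[K_{\ell_i}:K]=n_{\ell_i}$ for every $i$. The ratios
$d_i/n_{\ell_i}$ are thus at most $1$ and their product is at least $1/Q$, so
each of them is at least $1/Q$. As $n_{\ell_i}\ge\ell_i-1>Q$, we get $d_i\ge2$.
Since $t(1-t)$ is increasing on $[0,1/2]$, comparing its values at $1/d_i$ and
$1/n_{\ell_i}$ yields
\begin{equation}\label{eq:step}
1-\frac1{d_i}\ge\frac{d_i}{n_{\ell_i}}\left(1-\frac1{n_{\ell_i}}\right).
\end{equation}

Call an element of $\Gal(F_i/K)$ \emph{good} if it agrees with $\sigma$ on
$x_\ell$ for all $\ell\mid M$ and is non-trivial on each of
$K_{\ell_1},\dots,K_{\ell_i}$. In $\Gal(F_0/K)$ the proportion of good elements
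is at least $1/M$, because the $x_\ell$ generate an extension of $K$ of degree
at most $M$. A good element of $\Gal(F_{i-1}/K)$ has $d_i$ extensions to
$F_i=F_{i-1}K_{\ell_i}$. These have distinct restrictions to $K_{\ell_i}$, so at
least $d_i-1$ of them are good. Finally, an element of $\Gal(K_{Mm}/K)$ whose
restriction to $F_k$ is good is non-trivial on $K_\ell$ for every
$\ell\mid Mm$. Using~\eqref{eq:step} and then~\eqref{eq:tower}, we conclude that
\[
\dens_{Mm}(G)\ge\frac1M\prod_{i=1}^k\left(1-\frac1{d_i}\right)
\ge\frac1{QM}\prod_{i=1}^k\left(1-\frac1{n_{\ell_i}}\right)
\ge\frac{\AR}{QM}\,.\qedhere
\]
\end{proof}

\begin{rem}
Following the constants through the proof of~\cite[Theorem~5.2]{PS} gives the
lower bound $\bigl(2^{\omega(Q)}Q\prod\ell(\ell-1)\bigr)^{-1}$, where
$\omega(Q)$ is the number of prime factors of $Q$ and the product runs over the
primes with $\ell\mid B$ or $\ell\le2Q$. This is smaller than $1/(QM)$ for every
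number field $K$.
\end{rem}

Since $Q\le B$, every prime factor of $M$ is at most $B+1$. So
Theorems~\ref{thm:upper} and~\ref{thm:lower} give the theorem~\eqref{eq:main} of
Perucca and Shparlinski in the following form.

\begin{cor}
Assume GRH. Let $K$ be a number field and let $G$ be a finitely generated
torsion-free subgroup of $K^\times$ of positive rank with $\dens(G)\neq0$. Then
$$
\frac1B\prod_{\ell\le B+1}\frac1\ell\ \le\ \frac{\dens(G)}{\AR}\ \le\
2\prod_{\ell\mid(B/2)}\frac{\ell-1}{\ell-2}\,.
$$
Both bounds are positive and are determined by $B$, hence by $K$.
\end{cor}

\end{document}
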